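\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\ent{{\rm ent}}
\def\D{{\rm dom}}
\def\AA{{\mathfrak A}}
\def\BB{{\mathfrak B}}
\def\EE{{\mathfrak E}}
\def\II{{\mathfrak I}}
\def\KK{{\mathfrak K}}
\def\NN{{\mathfrak N}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\A{\mathbb{A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\Z{{\mathcal Z}}
\def\one{{\mathbf 1}}
\def\l{\langle}
\def\r{\rangle}
\def\pt{\partial_t}

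\title[Sharp dimension for the Coleman-Gurtin model]
{The sharp dimension of the attractors of the Coleman-Gurtin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Coleman-Gurtin equation
$$\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+\varphi(u)=f$$
in a bounded domain $\Omega\subset\R^3$, with $\varphi'\geq-\ell$ and
$\kappa\leq-\Theta\kappa'$. We construct a regular exponential attractor
of fractal dimension at most $2|\Omega|\ell^{3/2}(1+8\Theta\ell)$, whose
rate of attraction does not depend on $\varphi$ or $f$. The dimension
bound is optimal up to an absolute factor. Thus memory raises the
classical order $\ell^{3/2}$ to $\ell^{5/2}$. The lower bound comes from
chaotic motions: for every admissible kernel, the largest possible
topological entropy has the exact order $|\Omega|\ell^{5/2}$.
\end{abstract}

\maketitle

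\section{Introduction}

\subsection{The model equation}

Let $\Omega\subset\R^3$ be a smooth bounded domain. In the theory of
Coleman and Gurtin~\cite{CG}, the heat flux responds to the past values of
the temperature gradient as well as to the present one. The temperature
$u$ then obeys
\begin{equation}
\label{ORI}
\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+\varphi(u)=f,
\qquad u_{|\partial\Omega}=0,
\end{equation}
for $t>0$, its values for $t\leq0$ being part of the data.

\subsection{Basic assumptions}

Our hypotheses are those of Chekroun, Di Plinio, Glatt-Holtz and
Pata~\cite{CDGP}. Denote by $\lambda_1\leq\lambda_2\leq\cdots$ the
Dirichlet eigenvalues of $-\Delta$. The source $f$ lies in $L^2(\Omega)$,
and $\varphi\in\C^2(\R)$ satisfies
\begin{equation}
\label{PHI}
\varphi(0)=0,\qquad|\varphi''(u)|\leq c(1+|u|^3),\qquad
\liminf_{|u|\to\infty}\varphi'(u)>-\lambda_1.
\end{equation}
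Since $\varphi'$ is then bounded below, we can fix $\ell\geq\lambda_1$ with
\begin{equation}
\label{ELL}
\varphi'\geq-\ell.
\end{equation}
The kernel is $\kappa(s)=\int_s^\infty\mu$, with $\mu\geq0$ nonincreasing
and summable on $\R^+$. We write $\kappa_0=\kappa(0)$, and we assume that,
for some $\Theta>0$,
\begin{equation}
\label{NEC}
\int_0^\infty\kappa(s)\,\d s=1,\qquad\kappa(s)\leq\Theta\mu(s).
\end{equation}
It follows that $\mu(s+1)\leq\kappa(s)\leq\kappa_0\e^{-s/\Theta}$. Hence
the decay exponent
$$\delta=\liminf_{s\to\infty}\frac1s\ln\frac1{\mu(s)}$$
belongs to $[1/\Theta,\infty]$. The model case is
$\kappa(s)=\Theta^{-1}\e^{-s/\Theta}$, where $\delta=1/\Theta$.

\subsection{Asymptotic behavior}

In the history space of Dafermos~\cite{DAF}, equation \eqref{ORI} defines
a dissipative semigroup. Attractors of finite Hausdorff dimension were
found in~\cite{GMP}, and exponential attractors for subcritical $\varphi$
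in~\cite{CPS}. The main theorem of~\cite{CDGP} gives, under
\eqref{PHI} and \eqref{NEC}, an exponential attractor of optimal
regularity. Later work treats the minimal state framework~\cite{CMaP},
abstract equations with memory~\cite{DGP}, and rough planar
conductivities~\cite{DP}. In these theorems the dimension is asserted to
be finite. To our knowledge, its true size has not been determined.

Without memory the answer is classical. The dimension is at most of order
$|\Omega|\ell^{3/2}$, and the unstable manifold of an equilibrium can be
that large~\cite{BV,TEM}. We show that for \eqref{ORI} the correct order is
$$|\Omega|\ell^{3/2}(1+\Theta\ell).$$
The upper bound makes the theorem of \cite{CDGP} quantitative, in both
dimension and rate. It rests on the contraction of volumes~\cite{TEM},
whose use for exponential attractors goes back to~\cite{EFNT}.

Most of the work goes into the lower bound. The usual count of the
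unstable modes of the null solution misses the factor $\Theta\ell$.
Instead, we build $\varphi$ and $f$ for which $\Omega$ contains about
$|\Omega|\ell^{3/2}$ almost independent boxes. In each box the memory
sustains an oscillation of one Fourier mode, which acts as a clock. Driven
by the clock, two other modes make about $\ell$ free binary choices per
unit time. The memory variable keeps a record of these choices for a time
of order $1/\delta$, and this turns entropy into dimension.

The closest precedent is due to Turaev and Zelik~\cite{TZ}. For a class of
abstract damped wave equations they obtained, through homoclinic
bifurcations, sharp lower bounds out of reach of the classical method.
We also borrow two ideas from the realization of vector fields in scalar
parabolic equations \cite{DaP,POL,PR}: prescribing the dynamics on a few
nearly neutral modes, and localizing it by a large potential.

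\subsection{Plan of the paper}

Sections~2 and~3 fix the notation and list the known results we use.
The theorems are stated in Section~4. Section~5 deals with a linear
problem, and Section~6 with the exponential attractor. The chaotic motions
are built in one box in Section~7, and carried over to \eqref{ORI} in
Section~8. Section~9 completes the proofs.

\section{Functional Setting and Notation}

We follow the notation of \cite{CDGP}. Let $A=-\Delta$ with Dirichlet
conditions on $H=L^2(\Omega)$, and let $H^r=\D(A^{r/2})$, with norm
$\|\cdot\|_r$ (the index $0$ is dropped). Put
$$\M^r=L^2_\mu(\R^+;H^r),\qquad\H^r=H^r\times\M^{r+1},\qquad
\V=H^2\times\M^2.$$
The operator $T\eta=-\eta'$, with domain
$\D_r(T)=\{\eta\in\M^r:\eta'\in\M^r,\ \eta(0)=0\}$, satisfies
$\l T\eta,\eta\r_{\M^r}\leq0$. The space $\Z$ consists of the
$z=(u,\eta)\in\H^3$ with $\eta\in\D_2(T)$ and
$$\|z\|_\Z^2=\|z\|_{\H^3}^2+\|T\eta\|_{\M^2}^2+\sup_{x\geq1}\,
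x\int_{(0,1/x)\cup(x,\infty)}\mu(s)\|\eta(s)\|_2^2\,\d s<\infty.$$
Its closed balls are compact in $\V$ \cite[Section~7]{CDGP}. The symbols
$\dist$ and $\dim$ stand for the Hausdorff semidistance and the fractal
(upper box-counting) dimension. The symbol $\II$ denotes an increasing
positive function, which may depend on all the data.

The Berezin-Li-Yau and Faber-Krahn inequalities (see \cite{FLW}) read
\begin{equation}
\label{BLY}
\sum_k(\lambda-\lambda_k)_+\leq\frac{|\Omega|\lambda^{5/2}}{15\pi^2},
\qquad|\Omega|\lambda_1^{3/2}\geq\frac{4\pi^4}3.
\end{equation}

Kernels on $\R^+$ are extended by zero. We write $*$ for convolution in
time, $\hat k(p)=\int\e^{-ps}k(s)\,\d s$, and
$$\L v=\pt v+Av+\kappa*Av.$$
By the Wiener lemma, if $k\in L^1(\R)$ and $1+\hat k\neq0$ on $i\R$, then
$(1+\hat k)^{-1}=1+\hat k_1$ with $k_1\in L^1(\R)$. By the Paley-Wiener
theorem, if $k\in L^1(\R^+)$ and $1+\hat k\neq0$ for ${\rm Re}\,p\geq0$,
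then $k_1\in L^1(\R^+)$ \cite[Chapter~2]{GLS}. The function
$p\hat\kappa(p)=\int\mu(s)(1-\e^{-ps})\,\d s$ has positive real part when
${\rm Re}\,p\geq0$ and $p\neq0$. Together with $\hat\kappa(0)=1$, this gives
\begin{equation}
\label{SYMB}
\hat\kappa(p)\neq0\quad\text{if }{\rm Re}\,p\geq0,\qquad
\hat\kappa(i\xi)\notin\R\quad\text{if }\xi\in\R\setminus\{0\}.
\end{equation}

\section{The Semigroup}

In terms of $u$ and of its integrated history
\begin{equation}
\label{HIST}
\eta^t(s)=\int_0^su(t-y)\,\d y,
\end{equation}
equation \eqref{ORI} becomes $\pt(u,\eta)=\A(u,\eta)+(f-\varphi(u),0)$, where
$$\A(u,\eta)=\Big(-Au-\int_0^\infty\mu(s)A\eta(s)\,\d s,\;T\eta+u\Big).$$
Let $S(t)$ be the solution semigroup on $\H^0$, and let $L(t)$ be the
linear one obtained for $\varphi=f=0$. Set $z_f=(u_f,su_f)$ with
$u_f=\frac12A^{-1}f$. We take the following facts from
\cite[Sections~4, 6, 7 and~9]{CDGP}.

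\begin{itemize}
\item[(S1)] $S(t)$ is Lipschitz on $\H^0$, uniformly for $t$ in bounded
intervals.
\item[(S2)] $\|S(t)z\|_\V\leq\II(\|z\|_{\H^1})(1+t^{-1/2})$ and
$\|S(t)z\|_\V\leq\II(\|z\|_\V)$. Some ball $\BB_\V$ of $\V$ absorbs the
bounded subsets of $\H^1$.
\item[(S3)] For all $t\geq0$,
\begin{align*}
\|S(t)z-z_f-L(t)(z-z_f)\|_\Z&\leq\II(\|z\|_\V),\\
\|S(t)z-z_f\|_\Z&\leq\II(\|z-z_f\|_\Z).
\end{align*}
\item[(S4)] $S(t)$ has a global attractor $\AA$ in $\H^0$. It is compact in
$\V$ and is the union of the bounded complete trajectories, all of which
satisfy \eqref{HIST}.
\end{itemize}

Let $\KK$ be the set of the first components $u:\R\to H$ of the complete
trajectories on $\AA$. By (S4) and the equation, these functions are
uniformly Lipschitz. Let $\NN_\epsilon(\tau)$ be the least number of
$\epsilon$-balls of $\C([0,\tau];H)$ covering $\KK$. The topological
entropy of the time shift on $\KK$ is
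$$\ent(\AA)=\sup_{\epsilon>0}\,\liminf_{\tau\to\infty}
\frac{\ln\NN_\epsilon(\tau)}\tau.$$
It involves the temperature only, and not the norm chosen for the memory.

\section{Main Results}

\begin{theorem}
\label{UP}
Assume \eqref{PHI}--\eqref{NEC}. There is a compact, positively invariant
set $\EE\subset\V$, with $\EE-z_f$ bounded in $\Z$, such that
\begin{equation}
\label{DIM}
\dim_\V(\EE)\leq2|\Omega|\ell^{3/2}(1+8\Theta\ell)
\end{equation}
and, for every bounded $\B\subset\H^1$ and every $t>0$,
$$\dist_\V(S(t)\B,\EE)\leq\II\big(\|\B\|_{\H^1}\big)
\frac{\e^{-\omega_1t}}{\sqrt t},\qquad
\omega_1=\frac1{80}\min\Big\{\lambda_1,\frac1\Theta\Big\}.$$
Moreover, $\ent(\AA)\leq\frac19|\Omega|\ell^{5/2}$.
\end{theorem}

Every exponential attractor contains $\AA$, and
$\dim_{\H^0}(\AA)\leq\dim_\V(\AA)$. The next results therefore bound from
below the dimension of any such set, in either norm.

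\begin{theorem}
\label{LOW}
For every kernel as in \eqref{NEC} there are $c_\kappa,\ell_\kappa>0$ with
the following property. Let $\ell\geq\ell_\kappa$, and let $\Omega$ contain
$N$ disjoint open cubes of side $14\ell^{-1/2}$. Then there are
$f\in\C_c^\infty(\Omega)$ and $\varphi\in\C^\infty(\R)$, satisfying
\eqref{PHI} and \eqref{ELL}, for which
$$\ent(\AA)\geq c_\kappa N\ell,\qquad
\dim_{\H^0}(\AA)\geq\frac{2c_\kappa}\delta N\ell.$$
\end{theorem}

For $\ell$ large, depending on $\Omega$ only, a cubic grid gives
$N\geq\frac1214^{-3}|\Omega|\ell^{3/2}$. The two theorems thus yield the
following statement.

\begin{corollary}
Fix $\Omega$ and $\kappa$, and take suprema over all $f\in H$ and all
$\varphi$ obeying \eqref{PHI} and \eqref{ELL}. As $\ell\to\infty$,
$$\sup\,\ent(\AA)\asymp|\Omega|\ell^{5/2}\qquad\text{and, if }
\delta<\infty,\qquad\sup\,\dim_\V(\AA)\asymp|\Omega|\ell^{5/2},$$
with constants depending only on $\kappa$.
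\end{corollary}

The bound \eqref{DIM} is in fact sharp in all its parameters at once.

\begin{corollary}
\label{SHARP}
There is an absolute constant $c>0$, and for each $\Omega$ a number
$\ell_\Omega$, such that the following holds. If $\ell\geq\ell_\Omega$,
$\Theta>0$ and $\kappa(s)=\Theta^{-1}\e^{-s/\Theta}$, then
$$\dim_{\H^0}(\AA)\geq c\,|\Omega|\ell^{3/2}(1+\Theta\ell)$$
for some smooth $f$ and $\varphi$ satisfying \eqref{PHI} and \eqref{ELL}.
\end{corollary}

\begin{remark}
The order of $\omega_1$ is also optimal when $\Theta\lambda_1\geq1$. Take
the exponential kernel and $f=0$. On the infinite-dimensional space of the
data $(0,\eta_0)$ with $\int\mu\eta_0=0$, the semigroup merely translates
$\eta_0$, multiplying its norm by $\e^{-t/2\Theta}$. So no compact set
attracts at a rate above $1/(2\Theta)$.
\end{remark}

\begin{remark}
We do not find the best numerical constants. For kernels with
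$\delta=\infty$, such as compactly supported ones, we determine the order
of the entropy but not that of the dimension. The nonlinearities in
Theorem~\ref{LOW} are globally Lipschitz, but we claim no upper bound on
$\varphi'$ in terms of $\ell$.
\end{remark}

\section{An Auxiliary Problem}

We analyze here the linear system
\begin{equation}
\label{LIN}
\pt Z=\A Z-(qv,0)+(\Phi,0),\qquad Z=(v,\xi).
\end{equation}
Adding to the energy the $\kappa$-weighted functional used in
\cite[Section~7]{CDGP}, we equip $\H^0$ with the equivalent Hilbert norm
$$|(v,\xi)|^2=\|v\|^2+\int_0^\infty\Big(\mu(s)+\frac{\kappa(s)}{2\Theta}\Big)
\|\xi(s)\|_1^2\,\d s,$$
whose inner product is written $(\cdot,\cdot)_*$.

\begin{lemma}
\label{ENERGY}
If $z=(v,\xi)\in H^1\times\D_1(T)$, then
$$(\A z,z)_*\leq-\frac12\|v\|_1^2-\frac1{12\Theta}|(0,\xi)|^2.$$
\end{lemma}

\begin{proof}
The coupling terms carrying the weight $\mu$ cancel. Since $\kappa'=-\mu$,
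$$(\A z,z)_*\leq-\|v\|_1^2-\frac1{4\Theta}\|\xi\|_{\M^1}^2
+\frac1{2\Theta}\int_0^\infty\kappa(s)\l v,\xi(s)\r_1\,\d s.$$
By \eqref{NEC}, the last term is at most
$\frac1{2\sqrt\Theta}\|v\|_1\|\xi\|_{\M^1}\leq
\frac12\|v\|_1^2+\frac1{8\Theta}\|\xi\|_{\M^1}^2$. Finally,
$|(0,\xi)|^2\leq\frac32\|\xi\|_{\M^1}^2$.
\end{proof}

Set
$$\omega_0=\min\Big\{\frac{\lambda_1}2,\frac1{24\Theta}\Big\},\qquad
\varpi=\min\Big\{\frac\ell2,\frac1{24\Theta}\Big\}\geq\omega_0.$$
By the lemma, $L(t)$ decays like $\e^{-\omega_0t}$ on $\H^0$. It does so on
$\H^1$ too, as it commutes with $A^{1/2}$. By (S2), $L(1)$ is bounded from
$\H^1$ to $\V$, whence
\begin{equation}
\label{LDEC}
\|L(t)z\|_\V\leq C\e^{-\omega_0t}\|z\|_\V,\qquad t\geq1.
\end{equation}
If $v\in L^\infty(\R;H^1)$, $\pt v\in L^\infty(\R;H^{-1})$, and $Z$ is the
pair formed by $v$ and its integrated history, the lemma also gives
\begin{equation}
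\label{EN}
\frac12\frac{\d}{\d t}|Z|^2+\frac{\omega_0}2|Z|^2+\frac14\|v\|_1^2
\leq\l\L v,v\r.
\end{equation}

\begin{lemma}
\label{BDD}
Let $0\leq q\in L^\infty(\Omega)$. For each $\Phi\in L^\infty(\R;H)$, the
equation $\L v+qv=\Phi$ has exactly one solution $v\in L^\infty(\R;H^1)$,
and the map $\Phi\mapsto v$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{ENERGY}, the semigroup $L_q(t)$ associated with \eqref{LIN}
is exponentially stable. Hence
$Z(t)=\int_{-\infty}^tL_q(t-s)(\Phi(s),0)\,\d s$ is the only solution
bounded in $\H^0$ on the whole line. Its second component is the
integrated history of the first. Now regard $\Phi-qv$ as the source. Then
$A^{1/2}Z$ solves \eqref{LIN} with $q=0$ and a source bounded in $H^{-1}$,
so Lemma~\ref{ENERGY} bounds $Z$ in $\H^1$.
\end{proof}

The following constants are used up to the end of Section~6:
$$\tau=\frac{\ln24}\varpi,\qquad d=\frac{|\Omega|\ell^{5/2}}{9\varpi},
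\qquad K=24^d=\exp\Big(\frac\tau9|\Omega|\ell^{5/2}\Big).$$

\begin{lemma}
\label{COVER}
Let $q\in\C([0,\tau];L^\infty(\Omega))$, $q\geq-\ell$, and let $U$ be the
map $Z(0)\mapsto Z(\tau)$ for \eqref{LIN} with $\Phi=0$. In the norm
$|\cdot|$, the image under $U$ of the unit ball is covered by at most $K$
balls of radius $1/96$.
\end{lemma}

\begin{proof}
Since $2\varpi\leq\ell$, Lemma~\ref{ENERGY} gives
$$(\A z-(qv,0),z)_*\leq-2\varpi|z|^2+\l(2\ell-A/2)_+v,v\r.$$
By \eqref{BLY}, the trace of $(2\ell-A/2)_+$ is at most
$\frac{16}{15\pi^2}|\Omega|\ell^{5/2}\leq\frac19|\Omega|\ell^{5/2}$.
By the Liouville formula \cite[Chapter~V]{TEM}, $U$ multiplies
$n$-dimensional volumes by at most $K\e^{-2n\varpi\tau}=K\,576^{-n}$.
(The formula applies directly when $q$ is constant in time and the data
lie in the domain of the generator. The bound extends by density,
composition and uniform approximation of $q$.)

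Let $P$ be the spectral projection of $(U^*U)^{1/2}$ on $(1/192,\infty)$.
If its range contains an $n$-dimensional subspace, then
$192^{-n}\leq K\,576^{-n}$. So $P$ has finite rank $n$. The image of the
unit ball under $UP$ is an $n$-dimensional ellipsoid whose semiaxes exceed
$1/192$ and have product at most $K\,576^{-n}$. Take a maximal
$(1/192)$-separated subset of it. The balls of radius $1/384$ around its
points are disjoint and lie in the ellipsoid dilated by $3/2$. So there
are at most $(3\cdot192)^nK\,576^{-n}=K$ points. As $U(1-P)$ has norm at
most $1/192$, the claim follows.
\end{proof}

\section{Exponential Attractors}

In this section, distances and diameters without a subscript refer to
$|\cdot|$. The constant $C$ may depend on all the data.

\begin{lemma}
\label{STEP}
Let $X$ be positively invariant and bounded in $\V$. There is $r_0>0$ such
that, whenever $B\subset X$ has diameter at most $r\leq r_0$, the set
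$S(\tau)B$ is a union of at most $K$ sets of diameter at most $r/24$.
\end{lemma}

\begin{proof}
Fix $z_1\in B$, and let $z_2\in B$. Call $u_1,u_2$ the corresponding
temperatures and $\bar u=u_2-u_1$. Both are bounded in $H^2$ and Lipschitz
in $H$, hence bounded and continuous in $L^\infty(\Omega)$. By
Lemma~\ref{ENERGY},
$$\sup_{[0,\tau]}\|\bar u\|^2+\int_0^\tau\|\bar u\|_1^2\,\d t\leq Cr^2.$$
The difference of the two trajectories solves \eqref{LIN} with
$q=\varphi'(u_1)$ and a source $\Phi$ pointwise bounded by $C\bar u^2$.
Thus $\|\Phi\|_{-1}\leq C\|\Phi\|_{L^{6/5}}\leq C\|\bar u\|\|\bar u\|_1$.
Using Lemma~\ref{ENERGY} again,
$$|S(\tau)z_2-S(\tau)z_1-U(z_2-z_1)|\leq Cr^2\leq r/96$$
if $r_0$ is small. By Lemma~\ref{COVER}, $S(\tau)B$ is covered by at most
$K$ balls of radius $r/48$.
\end{proof}

\begin{proposition}
\label{EXP}
There is a compact, positively invariant $\EE\subset\V$, with $\EE-z_f$
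bounded in $\Z$, such that $\dim_\V(\EE)\leq6d+3$ and
$$\dist_\V(S(t)\BB_\V,\EE)\leq C\e^{-\omega_0t/3}.$$
\end{proposition}

\begin{proof}
By (S3) and \eqref{LDEC}, there is a set $Y$, the translate by $z_f$ of a
closed ball of $\Z$, with
\begin{equation}
\label{YATT}
\dist_\V(S(t)\BB_\V,Y)\leq C\e^{-\omega_0t}.
\end{equation}
Apply Lemma~\ref{STEP} to $X=\bigcup_{t\geq0}S(t)(\BB_\V\cup Y)$. Write
$S=S(\tau)$ and $r_n=24^{-n}r_0$. Let $N_n(B)$ be the least number of sets
of diameter at most $r_n$ covering $B$. Then
\begin{equation}
\label{REC}
N_{n+1}(SB)\leq KN_n(B),\qquad B\subset X.
\end{equation}
Since the compact set $\AA$ attracts $X$, we have $N_0(S^{n_0}X)<\infty$
for some $n_0$. Hence the decreasing sets $X_n=S^{n_0+n}X$ satisfy
$N_n(X_n)\leq CK^n$. The sets
$$Y_n=\{y\in Y:\dist(y,X_{n+1})\leq r_{n+1}\}$$
also decrease, and $N_n(Y_n)\leq CK^n$ because $3r_{n+1}\leq r_n$. Pick an
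$r_n$-net $E_n\subset Y_n$ of $Y_n$ with at most $CK^n$ points. Define
$$E=\bigcup_{n\geq0}E_n,\qquad E'=\bigcup_{k\geq0}S^kE,\qquad
\EE=\overline{\bigcup_{t\geq0}S(t)E}^{\,\V}.$$
By (S3), $\EE-z_f$ lies in a closed ball of $\Z$. So $\EE$ is compact, and
it is positively invariant by (S1).

From $E\subset E_0\cup\dots\cup E_{n-1}\cup Y_n$ we get $N_n(E)\leq CK^n$.
Then \eqref{REC} gives $N_n(S^kE)\leq CK^{n+k}$, while $S^kE\subset X_n$
for $k\geq n_0+n$. Therefore $N_n(E')\leq CK^{2n}$ and
$\dim_{\H^0}(E')\leq2d$. By (S3) and the equation, $\pt S(t)z$ is bounded
in $\H^0$ for $z\in Y$ and $t\geq0$. Thus $(t,z)\mapsto S(t)z$ is
Lipschitz on $[0,\tau]\times E'$ for the norm of $\H^0$, and
$\dim_{\H^0}(\EE)\leq2d+1$. Interpolating between $\H^0$ and $\H^3$,
\begin{equation}
\label{INT}
\|z-z'\|_\V\leq C\|z-z'\|_{\H^2}\leq C|z-z'|^{1/3},\qquad
z,z'\in Y\cup\EE.
\end{equation}
Hence $\dim_\V(\EE)\leq6d+3$.

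Let now $z\in\BB_\V$ and let $t$ be large. Take $y\in Y$ closest to $S(t)z$
in $\V$, and put $n=\lfloor\omega_0t/(\varpi\tau)\rfloor-n_1$. If the fixed
integer $n_1>n_0$ is large enough, then $|S(t)z-y|\leq r_{n+1}$ by
\eqref{YATT}. Also $S(t)z\in X_{n+1}$, since $\omega_0\leq\varpi$. So
$y\in Y_n$, and $y$ lies within $r_n\leq C\e^{-\omega_0t}$ of $E_n$. We
conclude by \eqref{YATT} and \eqref{INT}.
\end{proof}

\section{Chaotic Motions in a Box}

We now turn to the lower bound. This section constructs approximate
solutions of an equation $\L v-\Lambda v=g(x,v)$ in a small box, following
any prescribed sequence of binary choices.

\subsection{The box}

Three parameters are chosen in the following order. First comes a small
absolute constant $\eps\leq1/10$. Next, $\gamma\leq1/100$ is taken small
depending on $\eps$ and $\kappa$. Last, $\Lambda$ is any number large
enough, depending on $\eps,\kappa,\gamma$. In this section $C$ is a
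numerical constant independent of all of them. We put
$$\alpha=\gamma\Lambda,\qquad\omega=\sqrt{\kappa_0\Lambda},$$
so that $\omega/\alpha\to0$ as $\Lambda\to\infty$. Let
$$Q=\prod_{i=0}^2\big(0,\pi/\sqrt{s_i}\big),\qquad
(s_0,s_1,s_2)=\frac\Lambda9\,(1,\,1-3\gamma,\,1+3\gamma).$$
Until the end of the section, $A$ and $\L$ act on $Q$ with Dirichlet
conditions, and $L^2(Q)$ carries the normalized measure $\d x/|Q|$. In the
angles $\vartheta_i=\sqrt{s_i}\,x_i$, the functions
$$e_i=\sqrt8\,\sin\vartheta_i\prod_{j\neq i}\sin2\vartheta_j,\qquad i=0,1,2,$$
are orthonormal eigenfunctions of $A$. Their eigenvalues are $\Lambda$,
$\Lambda+\alpha$ and $\Lambda-\alpha$. Let $P$ be the orthogonal projection
on their span, and $P^\perp=1-P$. For $y\in\R^2$ we write
$y\cdot e=y_1e_1+y_2e_2$. Any other eigenvalue $\lambda$ lies in
$\frac{n\Lambda}9[0.97,1.03]$, where $n=3$, $n=6$ or $n\geq11$. Hence
\begin{equation}
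\label{GAP}
\Lambda/\lambda\in I:=[0,0.9]\cup[1.4,1.6]\cup[2.9,3.1].
\end{equation}
What matters is that $I$ contains neither $1$ nor $2$.

\begin{lemma}
\label{REST}
For each $\psi\in L^\infty(\R;P^\perp L^2(Q))$, the equation
$\L w-\Lambda w=\psi$ has a unique bounded solution with values in
$P^\perp L^2(Q)$, and
$$\sup_t\|w\|\leq C_\kappa\Lambda^{-1}\sup_t\|\psi\|,$$
with $C_\kappa$ depending only on $\kappa$. Moreover, $\sup_t\|A^{7/8}w\|$
is bounded by a constant times $\sup_t\|\psi\|$, and
$\pt w,Aw,\kappa*Aw\in L^2_{\rm loc}(\R;L^2(Q))$.
\end{lemma}

\begin{proof}
The Fourier coefficient $w_\lambda$ solves a scalar equation with symbol
$m_\lambda(p)=p+\lambda(1+\hat\kappa(p))-\Lambda$. We claim that
$|m_\lambda(i\xi)|\geq\lambda/C_\kappa$ for all real $\xi$. Choose $\xi_0$
so that $|\hat\kappa(i\xi)|\leq1/20$ for $|\xi|\geq\xi_0$. For such $\xi$,
\eqref{GAP} gives $|{\rm Re}\,m_\lambda(i\xi)|\geq\lambda/20$. On the
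compact set $\{x\in I,\ |\xi|\leq\xi_0\}$, the function
$1-x+\hat\kappa(i\xi)$ has no zeros, by \eqref{SYMB} and since $2\notin I$.
As $\xi_0/\lambda\leq4\xi_0/\Lambda$ is small, the claim follows.

By the Wiener lemma applied to $m_\lambda(p)/(p+1)$, there is a unique
bounded $w_\lambda$. Besides, $\lambda\kappa*w_\lambda=k_\lambda*\psi_\lambda$
with $\hat k_\lambda=\lambda\hat\kappa/m_\lambda$. On $i\R$ we have
$|\hat k_\lambda|+|\hat k_\lambda'|\leq
C_\kappa(|\hat\kappa|+|\hat\kappa'|)$. By the Plancherel theorem,
$\int(1+s^2)k_\lambda(s)^2\,\d s\leq C_\kappa$, and so
$$|\lambda\kappa*w_\lambda(t)|^2\leq
C_\kappa\int_\R\frac{\psi_\lambda(t-s)^2}{1+s^2}\,\d s.$$
Summing over the modes, $\sup_t\|\kappa*Aw\|\leq C_\kappa\sup_t\|\psi\|$.
We now read the equation as $\pt w+(A-\Lambda)w=\psi-\kappa*Aw$. Since
$|\lambda-\Lambda|\geq\lambda/10\geq\Lambda/40$, the Green function of the
left-hand side has norm at most $\e^{-\Lambda|t|/40}$. This gives the
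stated bound. The other assertions are the usual parabolic regularity.
\end{proof}

The next lemma lets us replace the memory by an ordinary differential
equation whenever $\kappa*a$ is much smaller than $a$.

\begin{lemma}
\label{TAUB}
For each $\epsilon>0$ there is $C_{\kappa,\epsilon}$ such that, for every
bounded scalar function $a$,
$$\kappa_0^{-1}|\mu*a(t)|\leq\epsilon\sup_{(-\infty,t]}|a|
+C_{\kappa,\epsilon}\sup_{(-\infty,t]}|\kappa*a|.$$
\end{lemma}

\begin{proof}
The function $m=\kappa*a$ satisfies
\begin{equation}
\label{MDOT}
\dot m=\kappa_0a-\mu*a.
\end{equation}
So $\dot m+m=\kappa_0a+(\kappa-\mu)*a$, and the symbol
$(p+1)\hat\kappa(p)$ of the right-hand side has no zeros for
${\rm Re}\,p\geq0$. By the Paley-Wiener theorem, $\mu*a=k*(\dot m+m)$ for
some $k\in L^1(\R^+)$. For any $k_1\in\C_c^\infty(\R^+)$,
$$\mu*a=(k-k_1)*(\dot m+m)+(k_1'+k_1)*m.$$
Since $|\dot m+m|\leq(2\kappa_0+1)\sup|a|$, it suffices to take $k_1$ close
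to $k$ in $L^1$.
\end{proof}

\subsection{The clock}

The van der Pol system
$$b_1'=G(b_1)-b_2,\qquad b_2'=b_1,\qquad G(b)=b-b^3/3,$$
has an asymptotically stable limit cycle $\O$ (see \cite{HS}). Let $\Pi$ be
its period. It meets the line $b_1=0$ exactly at two points $(0,\pm\nu)$,
with $\nu>0$, and it contains a point $(b_*,0)$ with $b_*>0$. We alter $G$
far from $\O$ so that it becomes globally Lipschitz.

Choose $r\in(0,b_*/4)$ and a bounded neighborhood $\O'$ of $\O$ such that,
in $\O'\cap\{|b_1|\leq3r\}$,
$$|b_2|\geq\nu/2,\qquad\text{and}\qquad
|G(b_1)-b_2-\nu|\leq\eps\nu/2\quad\text{if }b_2<0.$$
There is $\eps_1\in(0,\min\{r,\eps\nu/2\})$ with the following property.
Add to each equation a measurable term bounded by $\eps_1$, and start
within $\eps_1$ of $(b_*,0)$. Then the solution stays in $\O'$, and it
crosses the half-strip $\{|b_1|\leq3r,\ b_2<0\}$ completely in every time
interval of length $2\Pi$. Indeed, by asymptotic stability the unperturbed
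flow maps a thin tube around $\O$ into the tube of half that width in a
fixed time, and one iterates using continuous dependence. We set
$$\rho=\eps_1/\nu\leq\eps,\qquad R=\frac\alpha{\rho\nu\omega}.$$

Given a measurable $\psi_0$ with $|\psi_0|\leq\alpha$, let $a$ solve
\begin{equation}
\label{CLOCK}
\begin{cases}
\dot a+\Lambda\kappa*a=R\omega\,G(a/R)+\psi_0,&t>0,\\
a(t)=Rb_*(1+\Lambda t)_+,&t\leq0.
\end{cases}
\end{equation}
The solution is global and unique, as $G$ is Lipschitz. We call $t>0$ a
{\it marked time} if
$$\kappa*a(t)<0,\qquad|a(t)|\leq rR,\qquad
\rho a(t)\in(2/\eps)\mathbb Z.$$

\begin{lemma}
\label{TICK}
We have $|a|\leq CR$. The marked times form a sequence $t_1<t_2<\cdots$,
and there are an absolute constant $c_1>0$ and a number
$\eps_0\in(0,1/2)$, independent of $\psi_0$, such that:
\begin{itemize}
\item[(a)] $|\rho\dot a-\alpha|\leq\eps\alpha$ for
$|t-t_j|\leq1/(\eps\alpha)$, and $t_{j+1}-t_j\geq1/(\eps\alpha)$;
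\item[(b)] $t_j\leq t$ whenever $t\geq1$ and $j\leq c_1\alpha t$;
\item[(c)] if $\tilde a$ is a second such solution and
$|a-\tilde a|\leq\epsilon\leq\eps_0$ on $[0,t+1]$, then
$|t_j-\tilde t_j|\leq\epsilon/\alpha$ for all $j$ with $t_j\leq t$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $b_1(\omega t)=a(t)/R$ and
$b_2(\omega t)=\Lambda\kappa*a(t)/(R\omega)$. By \eqref{MDOT}, for $t>0$,
$$b_1'=G(b_1)-b_2+\frac{\psi_0}{R\omega},\qquad
b_2'=b_1-\frac{\mu*a}{\kappa_0R}.$$
The first perturbation is at most $\rho\nu=\eps_1$. For $t\leq0$ we have
$|b_1|\leq b_*$ and $|b_2|\leq\kappa_0b_*/\omega\leq\eps_1$. By
Lemma~\ref{TAUB}, the second perturbation is at most
$$\epsilon\sup|b_1|+C_{\kappa,\epsilon}\frac\omega\Lambda\sup|b_2|,$$
the suprema being taken over the past. Choose $\epsilon$ small and then
$\Lambda$ large. This quantity is then below $\eps_1$ as long as
$(b_1,b_2)$ stays within distance $1$ of $\O'$. By continuation,
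$(b_1,b_2)$ never leaves $\O'$.

In the half-strip, $\rho\dot a=\alpha b_1'/\nu$ differs from $\alpha$ by at
most $\eps\alpha$. Since $\rho R=\alpha/(\nu\omega)\to\infty$ as
$\Lambda\to\infty$, the solution stays in the half-strip for
$|t-t_j|\leq1/(\eps\alpha)$, and (a) follows. Each crossing contains at
least $\eps r\rho R/2$ marked times. For $t\geq1$ there are at least
$\omega t/(4\Pi)$ complete crossings in $[0,t]$. This gives (b) with
$c_1=\eps r/(8\nu\Pi)$.

For (c), note that $|\kappa*a-\kappa*\tilde a|\leq\epsilon$ on $[0,t+1]$.
Let $\eps_0$ be small. At a marked time of one solution, not later than
$t+1/2$, the other solution is then in the half-strip too. So it passes
through the same level within a time
$\rho\epsilon/((1-\eps)\alpha)\leq\epsilon/\alpha$. By the spacing in (a),
this pairing of marked times preserves the indices.
\end{proof}

\subsection{The binary choices}

Let $J={\rm diag}(J_1,J_2)={\rm diag}(-1,1)$. Fix a smooth curve
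$y_*:\R\to\R^2$ with
$$y_*(s)=(0,\e^{s+1})\ \text{ for }s\leq-1,\qquad
y_*(s)=(\e^{1-s},0)\ \text{ for }s\geq1,$$
and $1\leq|y_*|\leq2$ on $[-1,1]$. It leaves the saddle $y'=Jy$ along the
unstable axis and comes back along the stable one. The force needed for
this excursion, $F=y_*'-Jy_*$, is supported in $[-1,1]$. Given the marked
times and $\sigma\in\{0,1\}^\N$, put
$$Y(t)=\sum_j\sigma_jy_*(\alpha(t-t_j)),\qquad
F_\sigma(t)=\sum_j\sigma_jF(\alpha(t-t_j)).$$
Then $\dot Y=\alpha JY+\alpha F_\sigma$.

\begin{lemma}
\label{SADDLE}
If $|\psi_1|,|\psi_2|\leq\alpha/1000$ on $\R$, the system
\begin{equation}
\label{YEQ}
\dot y_i-\alpha J_iy_i+(\Lambda-\alpha J_i)\,\kappa*y_i
=\alpha F_{\sigma,i}+\psi_i,\qquad i=1,2,
\end{equation}
has a unique bounded solution on $\R$, and $|y-Y|\leq1/20$.
\end{lemma}

\begin{proof}
We treat one component and drop the index, so that $J=\pm1$. Put
$\lambda=\Lambda-\alpha J$ and $\beta=\kappa_0\lambda/\alpha$. For
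$\Lambda$ large, $\beta\leq\eps\alpha/4$. Let $y$ be a bounded solution.
By \eqref{MDOT}, the functions $z=y-Y$ and $n=(\lambda/\alpha)\kappa*y$
satisfy
$$\dot z=\alpha(Jz-n+\phi_1),\qquad\dot n=\beta(z+\phi_2),$$
where $\phi_1=\psi/\alpha$ and $\phi_2=Y-\kappa_0^{-1}\mu*y$. The
characteristic polynomial $p^2-J\alpha p+\alpha\beta$ equals
$(p_1-Jp)(p_2-Jp)$, with $p_1\in[\alpha/2,\alpha]$ and
$p_2\in[\beta,2\beta]$. Let $E_k$ be the operator with symbol
$p_k/(p_k-Jp)$, that is, convolution with a one-sided exponential
probability density. Solving the system,
\begin{align*}
z&=J\frac\alpha{p_1}E_1(E_2-1)\phi_1-E_1E_2\phi_2,\\
n&=E_1E_2\phi_1+J\Big[\frac\beta{p_2}(E_1-1)-E_1\Big]E_2\phi_2.
\end{align*}
Hence, in the supremum norm,
$\|z\|_\infty+\|n\|_\infty\leq5\|\phi_1\|_\infty+4\|E_2\phi_2\|_\infty$.
For $\gamma$ small, Lemma~\ref{TAUB} gives
$$\kappa_0^{-1}\|\mu*y\|_\infty\leq\eps\|y\|_\infty
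+2\gamma C_{\kappa,\eps}\|n\|_\infty
\leq\eps\big(\|Y\|_\infty+\|z\|_\infty+\|n\|_\infty\big).$$
As $4\eps\leq1/2$, we obtain
\begin{equation}
\label{APR}
\|z\|_\infty\leq10\|\psi\|_\infty/\alpha+8\|E_2Y\|_\infty+8\eps\|Y\|_\infty.
\end{equation}
With $\sigma=0$ and $\psi=0$, this shows that the homogeneous equation has
no nonzero bounded solution. So its symbol has no imaginary zeros, and the
Wiener lemma gives existence and uniqueness.

By Lemma~\ref{TICK}(a), $\|Y\|_\infty\leq C$, and the integral of $|Y|$
over any interval of length $1/(\eps\alpha)$ is at most $C/\alpha$. Thus
$$\|E_2Y\|_\infty\leq\frac{Cp_2}\alpha\sum_{k\geq0}\e^{-kp_2/(\eps\alpha)}
\leq C\Big(\frac{p_2}\alpha+\eps\Big)\leq C\eps.$$
Now \eqref{APR} gives $\|z\|_\infty\leq1/100+C\eps\leq1/50$.
\end{proof}

For $\eps$ small, all the terms of $Y(t)$ but the one nearest to $t$ add up
to at most $1/20$. Therefore the solution of \eqref{YEQ} satisfies
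\begin{equation}
\label{ALT}
\begin{cases}
|y(t)-y_*(s)|\leq1/10&\text{if }\sigma_j=1\text{ and }
s=\alpha(t-t_j)\in[-3,3],\\
|y(t)|\leq\e^{-2}+1/10<1/4&\text{if there is no such }j.
\end{cases}
\end{equation}

The force $F_\sigma$ can be produced by a potential that does not depend on
$\sigma$. Fix $\chi\in\C_c^\infty(\R^2)$, equal to $0$ for $|y|\leq1/2$ and
to $1$ for $3/4\leq|y|\leq3$. Define
$$W(\theta,y)=\chi(y)\sum_{n\in\mathbb Z}(-1)^nF(\theta-n/\eps)\cdot y.$$
This function is $(2/\eps)$-periodic in $\theta$ with zero mean, and its
first and second derivatives are bounded by $C$. We claim that
\begin{equation}
\label{FEED}
|\nabla_yW(\rho a(t),y(t))-F_\sigma(t)|\leq C\eps.
\end{equation}
In the second case of \eqref{ALT} both terms vanish. In the first case,
Lemma~\ref{TICK}(a) shows that $\rho a(t)$ is within $3\eps$ of $s$, modulo
$2/\eps$. So, up to an error $C\eps$, the gradient equals
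$\nabla_y(\chi(y)F(s)\cdot y)$. This is exactly $F(s)=F_\sigma(t)$, because
either $F(s)=0$, or $|s|\leq1$ and $\chi=1$ near $y(t)$.

Next we replace the potential by a local nonlinearity.

\begin{lemma}
\label{RIDGE}
There are a measurable function $h(x,v)$ and a constant $C_1\geq1$
depending only on $\eps$, with $|h|,|\partial_vh|\leq C_1$, such that for
all $a\in\R$ and $|y|\leq3$
$$\big\|Ph(\cdot,ae_0+y\cdot e)-\rho\,\partial_\theta W(\rho a,y)e_0
-\nabla_yW(\rho a,y)\cdot e\big\|\leq\eps.$$
\end{lemma}

\begin{proof}
Extend $(a,y)\mapsto W(\rho a,y)$ periodically in $y$, with a large period,
and expand it in a Fourier series. Every term has a nonzero frequency in
$a$, since the mean in $a$ vanishes. So its gradient is a uniform limit, on
$\R\times\{|y|\leq3\}$, of finite sums of fields
$\Upsilon(a+\zeta\cdot y)(1,\zeta)$, with $\zeta\in\R^2$ and $\Upsilon$ a
sinusoid. It suffices to approximate one such field. The map
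$$\Xi=\Big(\frac{e_1}{e_0},\frac{e_2}{e_0}\Big)
=\Big(\frac{\cos\vartheta_0}{\cos\vartheta_1},
\frac{\cos\vartheta_0}{\cos\vartheta_2}\Big)$$
sends $\{e_0\neq0\}$ onto a dense subset of $\R^2$. Take a closed ball
$E\subset\{e_0\neq0\}$, in the variables $\vartheta_i$, on which $\Xi$ is
as close to $\zeta$ as we wish. For
$$h(x,v)=\frac{|Q|}{|E|}\,\frac{\one_E(x)}{e_0(x)}\,
\Upsilon\Big(\frac v{e_0(x)}\Big),$$
the three coordinates of $Ph(\cdot,ae_0+y\cdot e)$ form the average over
$E$ of $\Upsilon(a+\Xi\cdot y)(1,\Xi)$. This is close to the given field,
uniformly in $a\in\R$ and $|y|\leq3$. In the variables $\vartheta_i$,
nothing here depends on $\gamma$ or $\Lambda$.
\end{proof}

\subsection{Approximate solutions}

For almost every $x\in Q$, define
$$g(x,v)=R\omega\,e_0(x)\,G\Big(\frac v{Re_0(x)}\Big)+\alpha h(x,v).$$
Then $|\partial_vg|\leq C\omega+C_1\gamma\Lambda\leq\Lambda$. Consider the
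convex, weak$^*$ compact and metrizable set
$$\K=\big\{\psi\in L^\infty(\R^+;L^2(Q)):\ \|P\psi(t)\|\leq\alpha/1000,\
\|P^\perp\psi(t)\|\leq4C_1\alpha\ \text{a.e.}\big\},$$
whose elements are extended by zero to $t<0$. Given $\psi\in\K$ and
$\sigma\in\{0,1\}^\N$, put $\psi_i=\l\psi,e_i\r$. Let $a$ solve
\eqref{CLOCK}, let $y$ solve \eqref{YEQ}, and let $w$ be given by
Lemma~\ref{REST} with source $P^\perp\psi$. We set
$$v[\psi,\sigma]=ae_0+y\cdot e+w.$$

\begin{proposition}
\label{CELL}
The function $v=v[\psi,\sigma]$ has the following properties.
\begin{itemize}
\item[(i)] $\|A^{7/8}v(t)\|$ and $\|\L v(t)\|$ are bounded uniformly in
$t\in\R$, $\psi$ and $\sigma$, and
$\pt v,Av,\kappa*Av\in L^2_{\rm loc}(\R;L^2(Q))$.
\item[(ii)] For $t>0$, $\L v-\Lambda v-g(\cdot,v)=\psi-\Psi$ with
$\Psi\in\frac12\K$.
\item[(iii)] For fixed $\sigma$, the map $\psi\mapsto v$ is continuous from
the weak$^*$ topology of $\K$ to $\C_{\rm loc}(\R;L^2(Q))$.
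\item[(iv)] If $t\geq1$ and
$\|v[\psi,\sigma]-v[\tilde\psi,\tilde\sigma]\|\leq\eps_0$ on $[0,t+1]$,
then $\sigma_j=\tilde\sigma_j$ for all $j\leq c_1\alpha t$.
\end{itemize}
\end{proposition}

\begin{proof}
Point (i) follows from Lemmas~\ref{REST}, \ref{TICK} and~\ref{SADDLE}. By
construction, the identity in (ii) holds with
$$\Psi=g(\cdot,v)-R\omega\,G(a/R)e_0-\alpha F_\sigma\cdot e
=\alpha\big[h(\cdot,Pv)-F_\sigma\cdot e\big]+\Psi_1.$$
The first term of $g$, evaluated at $ae_0$, is exactly
$R\omega\,G(a/R)e_0$. Since $|y|\leq3$ and $\|w\|\leq4C_\kappa C_1\gamma$,
$$\|\Psi_1\|\leq C\omega(|y|+\|w\|)+C_1\alpha\|w\|\leq\eps\alpha$$
for $\gamma$ small and $\Lambda$ large. Thus
$\|P^\perp\Psi\|\leq2C_1\alpha$. By Lemma~\ref{RIDGE}, \eqref{FEED} and
$\rho\leq\eps$, we also have $\|P\Psi\|\leq C\eps\alpha$. This is at most
$\alpha/2000$ for $\eps$ small, which proves (ii).

Let $\psi^n\to\psi$ weakly$^*$. By (i), the functions $v[\psi^n,\sigma]$
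are relatively compact in $\C_{\rm loc}(\R;L^2(Q))$. By uniqueness for
\eqref{CLOCK}, their first coordinates converge to $a$. By
Lemma~\ref{TICK}(c), the marked times converge, and so do the forces
$F_\sigma$. The uniqueness in Lemmas~\ref{REST} and~\ref{SADDLE} then
identifies every limit point as $v[\psi,\sigma]$. This is (iii).

Under the hypothesis of (iv), let $j\leq c_1\alpha t$. Lemma~\ref{TICK}
gives $t_j\leq t$ and $|t_j-\tilde t_j|\leq1/\alpha$. By \eqref{ALT},
$|y(t_j)|\geq9/10$ if $\sigma_j=1$, and $|y(t_j)|<1/4$ if $\sigma_j=0$. The
same alternative links $\tilde y(t_j)$ to $\tilde\sigma_j$. Since
$|y(t_j)-\tilde y(t_j)|\leq\eps_0<1/2$, the two symbols agree.
\end{proof}

\section{Chaotic Motions in $\Omega$}

Let $\ell=2\Lambda$, with $\Lambda$ as large as required above, and let
$\Omega$ contain $N\geq1$ disjoint open cubes of side $14\ell^{-1/2}$. The
edges of $Q$ are at most $3\pi(0.97\Lambda)^{-1/2}<14\ell^{-1/2}$. So each
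cube contains the closure of a translate of $Q$. Let $D$ be the union of
these $N$ boxes, and let $D'=\Omega\setminus\overline D$. We go back to the
norms and operators on $\Omega$, and write $\L_D$ for $\L$ acting in each
box separately.

\subsection{Decoupling the boxes}

Let $\K_\Omega$ be the set of the $\psi\in L^\infty(\R^+;H)$ whose
restriction to each box lies in $\K$, and such that
$\|\psi(t)\|_{L^2(D')}\leq1$ a.e. From now on $\sigma$ is an $N$-tuple of
binary sequences, one for each box. Let $\tilde v$ be given by
Proposition~\ref{CELL} in each box, and by zero in $D'$. For $M\geq1$, let
$v$ be the bounded solution, provided by Lemma~\ref{BDD}, of
\begin{equation}
\label{WALL}
\L v+M\one_{D'}v=\one_D\L_D\tilde v+\one_{D'}\psi,\qquad t\in\R.
\end{equation}

\begin{lemma}
\label{DEC}
We have $\sup_t\|v-\tilde v\|\leq CM^{-1/4}$, with $C$ independent of $M$,
$\psi$ and $\sigma$.
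\end{lemma}

\begin{proof}
In a box, $\D(A^{7/8})\subset H^{7/4}(Q)$. So the outer normal derivative
$\phi=\partial_n(\tilde v+\kappa*\tilde v)$, taken from inside $D$, is
uniformly bounded in $L^2(\partial D)$. Put $\bar v=v-\tilde v$. By the
Green formula, for $\zeta\in H^1$,
$$\l\L\bar v,\zeta\r+M\int_{D'}\bar v\zeta
=\int_{D'}\psi\zeta-\int_{\partial D}\phi\zeta.$$
Take $\zeta=\bar v$. By the trace inequality on the Lipschitz domain $D'$,
the right-hand side is at most
$$C\|\bar v\|_1^{1/2}\|\bar v\|_{L^2(D')}^{1/2}
\leq\frac14\|\bar v\|_1^2+M\|\bar v\|_{L^2(D')}^2+CM^{-1/2}.$$
By \eqref{EN}, the pair $Z$ formed by $\bar v$ and its history satisfies
$\frac{\d}{\d t}|Z|^2+\omega_0|Z|^2\leq CM^{-1/2}$. Since $Z$ is bounded on
$\R$, the claim follows.
\end{proof}

\subsection{Removing the dependence on $x$}

Define
$$\mathfrak g(x,v)=
\begin{cases}-\Lambda v-g(x,v),&x\in D,\\ Mv,&x\in D'.\end{cases}$$
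Then $\mathfrak g(\cdot,0)\in H$ and $-\ell\leq\partial_v\mathfrak g\leq M$.
The idea is to shift $u$ by a large function of $x$, so that different
points of $\Omega$ see different parts of the graph of one $\varphi$.

\begin{lemma}
\label{REAL}
Let $\B\subset H$ be relatively compact and $\epsilon>0$. There are
$u_*,f_*\in\C_c^\infty(\Omega)$ and $\varphi\in\C^\infty(\R)$, with
$\varphi(0)=0$, $-\ell\leq\varphi'\leq M$, and $\varphi'=1$ outside a
bounded interval, such that
$$\|\varphi(u_*+v)-f_*-\mathfrak g(\cdot,v)\|\leq\epsilon,\qquad v\in\B.$$
\end{lemma}

\begin{proof}
Approximating $\mathfrak g(\cdot,0)$ by a test function, to be subtracted
from $f_*$, we may assume $\mathfrak g(\cdot,0)=0$. We then take
$f_*=\varphi(u_*)$. Both $\varphi(u_*+v)-\varphi(u_*)$ and
$\mathfrak g(\cdot,v)$ are pointwise bounded by $(M+\ell)|v|$, and the
functions $v^2$, $v\in\B$, are uniformly integrable. So it is enough to
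arrange, for any given $B,\epsilon'>0$, that
$$|\varphi(u_*(x)+v)-\varphi(u_*(x))-\mathfrak g(x,v)|\leq\epsilon',
\qquad|v|\leq B,$$
for all $x$ outside a set of measure $\epsilon'$.

By the Ascoli theorem and mollification, there are smooth $g_1,\dots,g_n$
with $g_i(0)=0$ and $-\ell\leq g_i'\leq M$, and a measurable partition
$\Omega_1,\dots,\Omega_n$ of $\Omega$, such that
$|\mathfrak g(x,\cdot)-g_i|\leq\epsilon'$ on $[-B,B]$ for a.e.\
$x\in\Omega_i$. Choose $\varphi$ as in the statement, with
$\varphi'(3Bi+v)=g_i'(v)$ for $|v|\leq B$ and each $i$. Choose compact
subsets of the $\Omega_i$ filling $\Omega$ up to measure $\epsilon'$, and
let $u_*=3Bi$ on the $i$-th one.
\end{proof}

\subsection{Exact solutions}

\begin{proposition}
\label{SOL}
There are $\epsilon>0$, $f\in\C_c^\infty(\Omega)$, and $\varphi$ as in
Lemma~\ref{REAL}, for which \eqref{ORI} has a family of solutions
$u_\sigma$, bounded in $L^\infty(\R;H^1)$, with the following property. If
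$t\geq1$ and $\|u_\sigma-u_{\tilde\sigma}\|\leq4\epsilon$ on $[0,t+1]$,
then $\sigma$ and $\tilde\sigma$ have the same first
$\lfloor c_1\alpha t\rfloor$ symbols in every box.
\end{proposition}

\begin{proof}
Take $\epsilon\leq\eps_0|Q|^{1/2}/8$ so small that $\K_\Omega$ contains the
$\epsilon$-neighborhood of $\frac12\K_\Omega$ in $L^\infty(\R^+;H)$. By
Lemma~\ref{DEC}, fix $M$ so that
$\|v-\tilde v\|\leq\epsilon/(4\Lambda)\leq\epsilon$. By Lemma~\ref{BDD},
the values $v(t)$, for all $t$, $\psi$ and $\sigma$, lie in a bounded
subset $\B$ of $H^1$. Apply Lemma~\ref{REAL} to $\B$ with accuracy
$\epsilon/2$.

For fixed $\sigma$ and $\psi\in\K_\Omega$, define on $\R^+$
$${\mathcal T}\psi=\psi-\big[\L v+\varphi(u_*+v)-f_*\big].$$
By \eqref{WALL} and Proposition~\ref{CELL}(ii),
$${\mathcal T}\psi=\one_D\Psi
+\one_D\big[\Lambda(v-\tilde v)+g(\cdot,v)-g(\cdot,\tilde v)\big]
+\big[\mathfrak g(\cdot,v)-\varphi(u_*+v)+f_*\big].$$
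The first term lies in $\frac12\K_\Omega$, and the other two have norm at
most $\epsilon/2$ each. So ${\mathcal T}$ maps $\K_\Omega$ into itself.

Let $\psi^n\to\psi$ weakly$^*$. By Proposition~\ref{CELL}(i) and (iii), the
right-hand sides of \eqref{WALL} converge weakly$^*$ in $L^\infty(\R;H)$.
The solutions $v^n$ are bounded in $H^1$, and their time derivatives in
$H^{-1}$. By compactness and uniqueness, $v^n\to v$ in
$\C_{\rm loc}(\R;H)$. Hence ${\mathcal T}\psi^n\to{\mathcal T}\psi$
weakly$^*$, and the Schauder-Tychonoff theorem provides a fixed point.

At a fixed point, $u_\sigma=u_*+v$ solves \eqref{ORI} for $t>0$ with
$f=f_*+2Au_*$, because $\L u_*=2Au_*$. If two such solutions are
$4\epsilon$-close on $[0,t+1]$, the corresponding functions $\tilde v$ are
$6\epsilon$-close. They are thus $\eps_0$-close in the normalized norm of
each box, and Proposition~\ref{CELL}(iv) applies.
\end{proof}

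\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{UP}]
Take $\EE$ from Proposition~\ref{EXP}. By the definition of $d$ and the
second inequality in \eqref{BLY},
$$6d+3\leq\max\Big\{\frac43,16\Theta\ell\Big\}|\Omega|\ell^{3/2}
+\frac23|\Omega|\ell^{3/2},$$
which gives \eqref{DIM}. A bounded set $\B\subset\H^1$ enters $\BB_\V$ in
finite time. From then on we use Proposition~\ref{EXP} and
$\omega_1<\omega_0/3$. Before that time we use (S2). This proves the
attraction estimate.

Let $r>0$ be small. Iterating Lemma~\ref{STEP} with $X=\AA$, we split $\AA$
into at most $C_rK^n$ sets whose images under $S(j\tau)$, $0\leq j\leq n$,
all have diameter at most $r$. By (S1), two trajectories starting in the
same set stay $Cr$-close on $[0,n\tau]$. Hence
$\ent(\AA)\leq\tau^{-1}\ln K=\frac19|\Omega|\ell^{5/2}$.
\end{proof}

\begin{lemma}
\label{ENTDIM}
For all admissible data, $\dim_{\H^0}(\AA)\geq2\,\ent(\AA)/\delta$.
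\end{lemma}

\begin{proof}
We may assume $\delta<\infty$, so that $\mu>0$ everywhere. Let
$u_1,u_2\in\KK$, and suppose that $\bar u=u_1-u_2$ has
$\|\bar u(t_0)\|>\epsilon$ at some $t_0\in[0,t]$. Put
$\zeta=\bar u(t_0)/\|\bar u(t_0)\|$. By \eqref{HIST}, the function
$s\mapsto\l\bar\eta^t(s),\zeta\r$ has derivative $\l\bar u(t-s),\zeta\r$.
Since $\KK$ is uniformly Lipschitz, this derivative is at least
$\epsilon/2$ on a subinterval of $[0,t+1]$ whose length depends only on
$\epsilon$ and $\AA$. As $\mu$ is nonincreasing,
$$\|\bar\eta^t\|_{\M^1}^2\geq\lambda_1\mu(t+1)\int_0^{t+1}
\l\bar\eta^t(s),\zeta\r^2\,\d s\geq c_\epsilon^2\,\mu(t+1),$$
with $c_\epsilon>0$ independent of $t$. So covering $\AA$ by balls of
$\H^0$ of radius $\frac13c_\epsilon\sqrt{\mu(t+1)}$ takes at least
$\NN_\epsilon(t)$ balls. Let $t\to\infty$ along a sequence for which
$-t^{-1}\ln\mu(t+1)\to\delta$, and take the supremum over $\epsilon$.
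\end{proof}

\begin{proof}[Proof of Theorem~\ref{LOW}]
Take $\varphi$, $f$, $\epsilon$ and $u_\sigma$ from Proposition~\ref{SOL}.
Then \eqref{PHI} and \eqref{ELL} hold. Together with their histories, the
$u_\sigma$ are trajectories of $S(t)$ starting in a bounded subset of
$\H^0$.

Fix $t_0>0$, and cover $\KK$ by $\NN_\epsilon(t_0)$ balls of radius
$\epsilon$ in $\C([0,t_0];H)$. By (S1) and (S4), there is $t_*\geq2$ such
that each translate $u_\sigma(t+\cdot)$, with $t\geq t_*$, lies in one of
the concentric balls of radius $2\epsilon$. The family $\{u_\sigma\}$ is
also relatively compact in $\C([0,t_*];H)$. Hence it is covered by
$C\,\NN_\epsilon(t_0)^n$ sets of diameter at most $4\epsilon$ in
$\C([0,t_*+nt_0];H)$, with $C$ independent of $n$. By
Proposition~\ref{SOL},
$$2^{N\lfloor c_1\alpha nt_0\rfloor}\leq C\,\NN_\epsilon(t_0)^n.$$
Letting $n\to\infty$, we find
$\ln\NN_\epsilon(t_0)\geq c_1\alpha Nt_0\ln2$ for every $t_0$. Since
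$\alpha=\gamma\ell/2$, the entropy bound holds with
$c_\kappa=\frac12c_1\gamma\ln2$. The dimension bound follows from
Lemma~\ref{ENTDIM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SHARP}]
Let $c_*,\ell_*$ be the constants of Theorem~\ref{LOW} for the kernel
$\e^{-s}$. The change of variables $(x,t)\mapsto(x/\sqrt\Theta,t/\Theta)$
turns $\Theta^{-1}\e^{-s/\Theta}$ into that kernel. It multiplies $\ell$
and the entropy by $\Theta$, and it leaves the number $N$ of cubes
unchanged. So, if $\Theta\ell\geq\ell_*$, there are $\varphi$ and $f$ with
$\ent(\AA)\geq c_*N\ell$. By Lemma~\ref{ENTDIM},
$\dim_{\H^0}(\AA)\geq2c_*N\Theta\ell$. This is the claim, since
$N\geq\frac1214^{-3}|\Omega|\ell^{3/2}$ for $\ell\geq\ell_\Omega$.

If $\Theta\ell<\ell_*$, the classical argument suffices. Take $f=0$ and a
smooth admissible $\varphi$ with $\varphi(u)=-\ell u$ on $[-1,1]$. Whenever
$2\lambda_k<\ell$, the equation $p+\lambda_k(1+\hat\kappa(p))=\ell$ has a
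root $p_k>0$. Let $\phi_k$ be the eigenfunctions of $A$. For small
coefficients $a_k$, the function
$\sum_{2\lambda_k<\ell}a_k\e^{p_kt}\phi_k$ solves the equation for
$t\leq0$, and it extends to a bounded complete trajectory. Hence
$\dim_{\H^0}(\AA)\geq\#\{k:2\lambda_k<\ell\}$. By the Weyl law, this is at
least an absolute multiple of $|\Omega|\ell^{3/2}$ for
$\ell\geq\ell_\Omega$.
\end{proof}

\end{document}
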